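\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\aaa}{{\boldsymbol{a}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\CC}{\mathfrak{C}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Spec}{Spec}

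\begin{document}

\title[Asymptotic rings as limits of Hecke algebras]{Asymptotic rings as limits of unequal parameter Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G.~Lusztig attaches an asymptotic ring to each weight function on a finite Coxeter group. We show that the multiparameter Hecke algebra extends to a flat family of algebras over a toric compactification of its parameter space, defined over $\Z$, and that all asymptotic rings occur as fibers on the boundary. Along a wall of parameters this yields a canonical deformation of the asymptotic ring, together with an isomorphism theorem which remains valid where the Hecke algebra is not semisimple. As a consequence, left cell characters are characters of projective modules over certain non-semisimple Hecke algebras. No unproved case of Lusztig's conjectures is assumed.
\end{abstract}

\maketitle

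\section{Introduction}

Let $(W,S)$ be a finite Coxeter system and $L$ a weight function. In \cite{lusztig}, G.~Lusztig studies the corresponding Iwahori-Hecke algebra and its cells by means of an asymptotic ring $J_L$, whose construction depends on his conjectures {\bf P1-P15}. The ring is a discontinuous function of $L$. In type $B_n$, with weights $b$ and $a$ on the two classes of generators, it jumps at integer values of $b/a$. These are the values at which left cells become reducible in the conjecture of C.~Bonnaf\'e, M.~Geck, L.~Iancu, and T.~Lam \cite{bgil}, and in T.~Pietraho's description of the cell modules \cite{pietraho}. We show that the rings $J_L$ for all $L$, and the Hecke algebras for all values of the parameters, are the fibers of one flat family with a projective base.

We take $W$ to be of type $B_n$, $F_4$, or $I_2(2m)$, so that there are two parameters. The same proofs apply to irreducible groups with one parameter, and reducible groups are handled by tensor products. Let $\Lambda=\Z^2$, let $\HH$ be the generic Hecke algebra over $R=\Z[\Lambda]$, and put $\T=\Spec R$. Write $\lambda(h)$ for the matrix of left multiplication by $h$ in the standard basis $\{T_w\}$. Every specialization of $\HH$ is thereby a subalgebra of a fixed matrix algebra, and we obtain a morphism
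$$\Psi:\T\longrightarrow \Gr$$
to the Grassmannian of rank $|W|$ direct summands of $\Mat_W(\Z)$. The Schur elements of $\HH$ determine a finite set of lines in the plane of real weight functions; in type $B_n$ they are $a=0$ and $b=ra$ for the integers $|r|<n$. Let $X\supset\T$ be the projective toric surface over $\Z$ whose fan is cut out by these lines.

\begin{maintheorem}
The morphism $\Psi$ extends to $X$, and the extension is finite over $\Q$. Thus $\HH$ extends to a locally free sheaf of algebras on $X$. Furthermore:
\begin{enumerate}
\item Let $L\neq 0$ be a real weight function and $R_L=\Z[\ker L]$. The limit of $\lambda(\HH)$ in the direction $L$ is the left regular representation of an $R_L$-algebra $\JJ_L$ with basis $\{t_w\mid w\in W\}$. The restriction of the family to each boundary orbit of $X$ is one of these algebras.
\item There is a homomorphism $\phi:\HH\to\JJ_L\otimes_{R_L}R$. It becomes an isomorphism once we invert those cyclotomic factors of the Schur elements which do not come from $R_L$.
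\item If $L$ is integral, then specializing $\JJ_L$ along the augmentation $R_L\to\Z$ gives the asymptotic ring $J_L$.
\end{enumerate}
\end{maintheorem}

In the last statement, $J_L$ is the ring which M.~Geck defined unconditionally through leading matrix coefficients \cite{geck:leading}. It agrees with Lusztig's ring whenever {\bf P1-P15} hold for $L$.

No integers are inverted in (2), and the factors which come from $R_L$ are allowed to vanish. The statement therefore applies to non-semisimple Hecke algebras over arbitrary rings, and it gives a common source for three known phenomena. For generic $L$ it is a form of Lusztig's isomorphism theorem, see \cite{geck:isomorphism}. On the line $a=0$ in type $B_n$, it says that $\HH$ is independent of its second parameter in the range of the Morita theorem of R.~Dipper and G.~James \cite{dipper:james}. On the line $b=ra$, it says that the algebras with parameters $(q,-q^r)$ are independent of generic $q$. Over a field, this is a consequence of the work of J.~Brundan and A.~Kleshchev \cite{brundan:kleshchev}. Here we find that these algebras and the ring $J_L$ are specializations of the same algebra $\JJ_L$.

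This last fact bears on the module structure of cells. B.~Leclerc and H.~Miyachi found by computation that the constructible characters in type $B_n$ are the projective characters at the parameters $(q,-q^r)$ \cite{leclerc:miyachi}. In Theorem \ref{theorem:projective}, we deform each left cell module into such a projective module.

The lines defining $X$ are closely related to the essential hyperplanes of M.~Chlouveraki \cite{chlouveraki} and to the hyperplanes in C.~Bonnaf\'e's semicontinuity conjecture \cite{bonnafe}. Those works concern the variation of blocks and of cells, rather than of the algebras. Taking the closure of a family of subalgebras in a Grassmannian is familiar from the theory of Gaudin algebras \cite{afv}.

Our method is to transport information from a single order on $\Lambda$, for which {\bf P1-P15} are known, to all other orders. It does not settle these conjectures for general Coxeter groups, and it uses the finiteness of $W$ throughout. Section \ref{section:hecke} collects the background. In Section \ref{section:order}, we show that the width of a certain ratio of discriminants does not depend on the order, and we use this to construct $\phi$. Section \ref{section:ring} determines the structure of $\JJ_L$. In the last section we assemble the family over $X$ and apply it to cells.

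\section{Two-Parameter Hecke Algebras}\label{section:hecke}

Our references for this section are \cite{geck:pfeiffer} and \cite{lusztig}.

\subsection{Bases and Orders}
Let $\epsilon_1,\epsilon_2$ be the standard basis of $\Lambda$, and write $v^\mu\in R$ for the monomial attached to $\mu\in\Lambda$. Set $v_s=v^{\epsilon_i}$ when $s$ lies in the $i$th conjugacy class of generators. The algebra $\HH$ has the $R$-basis $\{T_w\}$, with $T_xT_y=T_{xy}$ when lengths add and $(T_s-v_s)(T_s+v_s^{-1})=0$. Let $K$ be the fraction field of $R$. Subscripts will indicate extension of scalars. We identify an element of $\HH_K$ with its column of coordinates in the standard basis.

Let $\flat$ be the linear anti-involution with $T_w^\flat=T_{w^{-1}}$, and let $\tau(h)$ be the coefficient of $T_1$ in $h$. The standard basis is orthonormal for the symmetric form $(h,h')=\tau(hh'^\flat)$, and $\lambda(h^\flat)$ is the transpose of $\lambda(h)$. The bar involution is the ring automorphism with $\overline{v^\mu}=v^{-\mu}$ and $\overline{T_w}=T_{w^{-1}}^{-1}$.

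By an {\it order} we mean a total order $\preceq$ on the group $\Lambda$. We do not require the $\epsilon_i$ to be positive. Each order determines a Kazhdan-Lusztig basis: $C_w$ is the unique bar-invariant element of the form $T_w+\sum_{y<w}p_{yw}T_y$ in which all exponents of the $p_{yw}$ are negative.

A {\it real weight function} is a homomorphism $L:\Lambda\to\R$. For $0\ne f\in\R[\Lambda]$, an order defines $\deg f\in\Lambda$ as the largest exponent in $f$, and a real weight function defines $\deg f=\deg_Lf\in\R$ as the largest value of $L$ on an exponent. In both cases $\deg$ extends to $\R(\Lambda)$, and
\begin{equation}\label{equation:squares}
\deg\sum_i f_i^2=2\max_i\deg f_i .
\end{equation}
The degree of a vector or matrix is the largest degree of an entry.

\begin{lemma}\label{lemma:idempotent}
A symmetric idempotent matrix over $\R(\Lambda)$ has degree at most zero. If its entries lie in $R$, then it is diagonal.
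\end{lemma}

\begin{proof}
The sum of the squares of the entries is the rank, so the first claim follows from (\ref{equation:squares}). Applying it to an order and to its opposite shows that entries in $R$ are integers. The equations $p_{ii}=\sum_jp_{ij}^2$ then force $p_{ij}=0$ for $i\neq j$.
\end{proof}

\subsection{Schur Elements}\label{section:schur}
The algebra $\HH_{\R(\Lambda)}$ is split semisimple. For a simple module $E$, write $\chi_E$ for its character and $\cc_E\in\R[\Lambda]$ for its Schur element. Then $\tau=\sum_E\chi_E/\cc_E$, and the central idempotent of $E$ is
$$e_E=\cc_E^{-1}\sum_w\chi_E(T_w)T_{w^{-1}} .$$
It is fixed by $\flat$. The element $\sum_wT_wT_{w^{-1}}$ acts on $E$ as $\cc_E\dim E$. For either kind of degree, put $a_E=\frac12\deg\cc_E$. For positive weights, the sign representation has $a_E=0$ in this convention.

\begin{lemma}\label{lemma:degree}
For $h\in\HH_{\R(\Lambda)}$, we have
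$$\deg h=\max_E\deg (e_Eh)\quad\text{and}\quad\deg\lambda(h)=\max_E\big(a_E+\deg (e_Eh)\big).$$
\end{lemma}

\begin{proof}
Put $h_E=e_Eh$. Then $(h,h)=\sum_E(h_E,h_E)$. The sum of the squares of the entries of $\lambda(h)$ is $\sum_E\tr\lambda(h_Eh_E^\flat)$. Each term is itself a sum of squares, and it equals $\dim E\cdot\cc_E\cdot(h_E,h_E)$. Now use (\ref{equation:squares}).
\end{proof}

A {\it prime} will mean a height one prime ideal of $R$. It is {\it cyclotomic of direction $\mu$} if it is generated by $\Phi_d(v^\mu)$, where $\Phi_d$ is a cyclotomic polynomial and $\mu\in\Lambda$ is primitive. Every prime containing $v^\eta-1$, with $\eta\neq0$, is cyclotomic, and its direction satisfies $\eta\in\Z\mu$.

It is known that each $\cc_E$ divides, in $\R[\Lambda]$, a product of polynomials $\Phi_d(v^\mu)$; see \cite{geck:pfeiffer} or \cite[\S 4.2]{chlouveraki}. Its value at the identity of $\T$ is $|W|/\dim E$.

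\begin{definition}
A cyclotomic prime is {\it essential} if its generator has a common factor in $\R[\Lambda]$ with some $\cc_E$. Let $\Sigma$ be the fan in $\mathrm{Hom}(\Lambda,\R)$ cut out by the lines $\mu^\perp$, where $\mu$ runs over the directions of the essential primes. For a real weight function $L$, let $\Pi_L$ be the product of the generators $\Phi_d(v^\mu)$ of the essential primes with $L(\mu)\neq0$, the sign of $\mu$ being chosen so that $L(\mu)<0$.
\end{definition}

By the formula for $e_E$, a central idempotent of $\HH_K$ can have poles only at essential primes and at primes generated by integers.

\subsection{The Full Twist}
Let $w_0$ be the longest element of $W$. By a theorem of Springer \cite[9.2.2]{geck:pfeiffer}, the central element $T_{w_0}^2$ acts on $E$ by a monomial $v^{2\kappa_E}$ with $\kappa_E\in\Lambda$. Moreover $\cc_{E\otimes\mathrm{sgn}}=v^{-2\kappa_E}\cc_E$, see \cite[\S 9.4]{geck:pfeiffer}. Hence for any order,
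\begin{equation}\label{equation:kappa}
\kappa_E=a_E-a_{E\otimes\mathrm{sgn}} .
\end{equation}
The use of this element to separate blocks is standard, see for instance \cite{broue:kim}.

Let $\Xi\subset\Lambda$ be the set of all $\kappa_E$, and let $e_\kappa\in\HH_K$ be the central idempotent for the eigenvalue $v^{2\kappa}$. For $U\subset\Xi$, put
$$e_U=\sum_{\kappa\in U}e_\kappa,\qquad I_U=\HH\cap e_U\HH_K,\qquad \sigma_U=\sum_{\kappa\in U}\dim(e_\kappa\HH_K)\,\kappa .$$
We use abbreviations such as $I_{\succeq\kappa}$ in the evident way. The idempotent $e_U$ is a polynomial in $T_{w_0}^2$ whose denominators are products of the differences $v^{2\kappa}-v^{2\kappa'}$ with $\kappa\in U$ and $\kappa'\notin U$.

The bar involution inverts $T_{w_0}^2$, so it fixes each $e_\kappa$. Since $\overline{T_w}\,T_{w_0}=T_{ww_0}$, we also have
\begin{equation}\label{equation:barform}
\overline{(h,h')}=(\bar h\,T_{w_0}^2,\ \bar h').
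\end{equation}

\subsection{A Known Order}
Lusztig's conjectures {\bf P1-P15} \cite[\S 14]{lusztig} make sense for any order in which the $\epsilon_i$ are positive. They hold for all such orders in types $F_4$ and $I_2(2m)$ \cite{geck:isomorphism}. In type $B_n$, they hold for the asymptotic order, in which $b$ is infinitely larger than $a$ \cite{geck:iancu,geck:relative,geck:isomorphism}. Fix one order $\preceq_0$ for which they hold.

We need the following standard consequences, see \cite{geck:isomorphism} and \cite[11.7, \S 18, \S 20, 21.5]{lusztig}. If $E$ occurs in the two-sided cell module of $w$, then $a_E=\aaa(w)$, and $E\otimes\mathrm{sgn}$ occurs in the two-sided cell module of $ww_0$. Multiplication by $w_0$ reverses $\leq_{\mathcal{LR}}$. If $y\leq_{\mathcal{LR}}x$, then $\aaa(y)\succeq_0\aaa(x)$, with equality only when $y\sim_{\mathcal{LR}}x$. Finally, in the Kazhdan-Lusztig basis of a two-sided cell module, the left action of $\HH$ commutes with right multiplication in the asymptotic ring of the cell.

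\begin{proposition}\label{proposition:base}
For the order $\preceq_0$ and every $\kappa\in\Xi$, the ideal $I_{\succeq\kappa}$ is spanned by Kazhdan-Lusztig basis elements. In the resulting basis of $I_{\succeq\kappa}/I_{\succ\kappa}$, the image of $\HH_K$ under the left action is spanned by rational matrices.
\end{proposition}

\begin{proof}
Put $\kappa(w)=\aaa(w)-\aaa(ww_0)$. By (\ref{equation:kappa}), every $E$ in the two-sided cell module of $w$ has $\kappa_E=\kappa(w)$. If $y\leq_{\mathcal{LR}}x$, then $\kappa(y)\succeq\kappa(x)$, with equality only when $y\sim_{\mathcal{LR}}x$. Hence the $C_w$ with $\kappa(w)\succeq\kappa$ span $I_{\succeq\kappa}$, and $I_{\succeq\kappa}/I_{\succ\kappa}$ is a direct sum of two-sided cell modules. On each summand, $\HH_K$ acts through the commutant of the right regular representation of the asymptotic ring, that is, through the $K$-span of its left regular representation. By counting dimensions, the image of $\HH_K$ is the product of these spans.
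\end{proof}

\section{Changing the Order}\label{section:order}

We now extend Proposition \ref{proposition:base} to all orders, and then to the walls between them.

\subsection{Localization}\label{section:local}
Fix a prime $\pp$. Call $\kappa,\kappa'\in\Xi$ {\it linked} if $v^{2\kappa}-v^{2\kappa'}\in\pp$. If $B$ is a linkage class, then $e_B\in\HH_\pp$. So $\HH_\pp$ is the orthogonal direct sum of the lattices $(I_B)_\pp$, each of which is unimodular, and
\begin{equation}\label{equation:split}
(I_U)_\pp=\bigoplus_B\,(I_{U\cap B})_\pp .
\end{equation}
If some class has more than one element, then $\pp$ is cyclotomic, and each class lies on a line parallel to the direction $\mu$ of $\pp$. The restriction of an order to a class therefore depends only on the sign of $\mu$. Changing this sign reverses it.

\begin{lemma}\label{lemma:dual}
Let $\preceq$ and $\preceq'$ be two orders. The lattices $(e_\kappa I_{\succeq\kappa})_\pp$ and $(e_\kappa I_{\succeq'\kappa})_\pp$ in $e_\kappa\HH_K$ are either equal or dual to each other.
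\end{lemma}

\begin{proof}
By (\ref{equation:split}), we may replace $\Xi$ by the class $B$ of $\kappa$. If the two orders agree on $B$, the lattices are equal. Otherwise they are opposite on $B$. In the unimodular lattice $(I_B)_\pp$, the saturated sublattices $I_{\succ\kappa}\subset I_{\succeq\kappa}$ have orthogonal complements $I_{\preceq\kappa}\supset I_{\prec\kappa}$. So the form pairs $I_{\succeq\kappa}/I_{\succ\kappa}\cong e_\kappa I_{\succeq\kappa}$ perfectly with $I_{\preceq\kappa}/I_{\prec\kappa}\cong e_\kappa I_{\preceq\kappa}$.
\end{proof}

\subsection{Discriminants}
For $U\subset\Xi$, let $\omega_U\in\bigwedge\HH$ be a vector with coprime coordinates which spans the top exterior power of $e_U\HH_K$. It is unique up to a unit of $R$. Put $\delta_U=(\omega_U,\omega_U)\in R$. At each prime $\pp$, this is the Gram determinant of $(I_U)_\pp$. A saturated sublattice of a unimodular lattice has the same discriminant as its orthogonal complement. Therefore
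\begin{equation}\label{equation:orders}
\ord_\pp\delta_U=\sum_B\ord_\pp\delta_{U\cap B},\qquad
\ord_\pp\delta_{U\cap B}=\ord_\pp\delta_{B\setminus U}.
\end{equation}
In particular, all prime factors of $\delta_U$ are cyclotomic, so its leading coefficient is $\pm1$ for every order.

Given an order, define the {\it width} of $f\in K^\times$ as $\wid f=\deg f+\deg\bar f$. This is a homomorphism $K^\times\to\Lambda$ which vanishes on the units of $R$.

\begin{lemma}\label{lemma:criterion}
For any order, $I_U$ is spanned by Kazhdan-Lusztig basis elements if and only if $\wid\delta_U=2\sigma_U$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_U$ and $\delta=\delta_U$. The bar involution preserves $e_U\HH_K$, so $\bar\omega=\pm v^{-\mu}\omega$ for some $\mu\in\Lambda$. By (\ref{equation:barform}), $\bar\delta=v^{2\sigma_U-2\mu}\delta$. Let $d$ be the degree of $\omega$. It is the same in the wedge bases formed from $\{T_w\}$ and from $\{C_w\}$. By (\ref{equation:squares}), $\deg\delta=2d$, and hence
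$$\wid\delta=2\sigma_U+2(2d-\mu).$$
If $I_U$ is spanned by Kazhdan-Lusztig basis elements, we may take $\omega$ to be their wedge product, and then $\mu=d=0$.

Conversely, suppose that $\mu=2d$. Each coordinate $f$ of $\omega$ in the wedge basis formed from $\{C_w\}$ satisfies $\bar f=\pm v^{-2d}f$ and $\deg f\preceq d$. So $f$ is an integer multiple of $v^d$. The sum of the squares of these integers is the leading coefficient of $\delta$, and must therefore be one. Thus only one coordinate is non-zero, which is the claim.
\end{proof}

\begin{proposition}\label{proposition:based}
For every order and every $\kappa\in\Xi$, the ideal $I_{\succeq\kappa}$ is spanned by Kazhdan-Lusztig basis elements.
\end{proposition}

\begin{proof}
Put $\rho=\delta_{\succeq\kappa}/\delta_{\succ\kappa}$. Both $\rho$ and the width depend on the order, but we claim that $\wid\rho\in\Lambda$ does not. It is the sum, over the cyclotomic primes $\pp=(\Phi_d(v^\mu))$, of the terms
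$$\ord_\pp\rho\cdot\wid\Phi_d(v^\mu).$$
The second factor is $\varphi(d)\mu$ if $\mu\succ0$ and $-\varphi(d)\mu$ if $\mu\prec0$, where $\varphi$ is Euler's function. If $B$ is the linkage class of $\kappa$, then (\ref{equation:orders}) gives
$$\ord_\pp\rho=\ord_\pp\delta_{B_{\succeq\kappa}}-\ord_\pp\delta_{B_{\succ\kappa}}
=-\big(\ord_\pp\delta_{B_{\preceq\kappa}}-\ord_\pp\delta_{B_{\prec\kappa}}\big).$$
So the first factor also depends only on the sign of $\mu$, and it changes sign when $\mu$ does. The product is independent of the order, as claimed.

For $\preceq_0$, Proposition \ref{proposition:base} and Lemma \ref{lemma:criterion} give $\wid\rho=2\dim(e_\kappa\HH_K)\kappa$. This equality therefore holds for every order and every $\kappa$. Summing, we find $\wid\delta_{\succeq\kappa}=2\sigma_{\succeq\kappa}$, and Lemma \ref{lemma:criterion} applies.
\end{proof}

\subsection{Walls}\label{section:walls}
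Fix a real weight function $L\neq0$. From now on $\deg=\deg_L$. Let $R_L=\Z[\ker L]$, and let $K_L$ be its fraction field. Thus $R_L=\Z$ if the slope of $L$ is irrational, and otherwise $R_L=\Z[u^{\pm1}]$ for a monomial $u$.

Let $\widetilde R$ be the localization of $R$ at the elements $1+f$ with $\deg f<0$, and let $\OO\subset\widetilde R$ be the subring of elements of degree at most zero. We write $f\equiv f'$ if $\deg(f-f')<0$, and likewise for vectors and matrices. Every $f\in K$ with $\deg f\leq 0$ is congruent to a unique element of $K_L$, which we call its {\it limit}. The limit of an element of $\OO$ lies in $R_L$.

Choose an order for which $L(\mu)>0$ implies $\mu\succ0$. For $\theta\in L(\Xi)$, let $e_{[\theta]}$ be the sum of the $e_\kappa$ with $L(\kappa)=\theta$. Let $I_{\geq\theta}$ be the ideal attached to $\{\kappa\mid L(\kappa)\geq\theta\}$. By Proposition \ref{proposition:based}, there is a function $w\mapsto\theta(w)$ such that $I_{\geq\theta}$ is spanned by the $C_w$ with $\theta(w)\geq\theta$. Put
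$$B_w=e_{[\theta(w)]}C_w,\qquad M=\bigoplus_wRB_w=\bigoplus_\theta e_{[\theta]}I_{\geq\theta}.$$
The $B_w$ are bar-invariant, and $M$ is an $\HH$-submodule of $\HH_K$.

The denominators of $e_{[\theta]}$ are products of differences $v^{2\kappa}-v^{2\kappa'}$ with $L(\kappa)\neq L(\kappa')$. Comparing with Section \ref{section:schur}, we see that $e_{[\theta]}\in\HH[\Pi_L^{-1}]$. Consequently,
\begin{equation}\label{equation:M}
M[\Pi_L^{-1}]=\HH[\Pi_L^{-1}].
\end{equation}
By Lemma \ref{lemma:idempotent}, $\lambda(e_{[\theta]})$ has entries in $\OO$. The $C_w$ form a basis of $\OO^W$, and $B_w-C_w$ is an $\OO$-linear combination of the $C_y$ with $\theta(y)>\theta(w)$. Hence the $B_w$ also form a basis of $\OO^W$.

\begin{proposition}\label{proposition:constant}
In the basis $\{B_w\}$, the algebra of left multiplications by $\HH_K$ is spanned by matrices with entries in $K_L$.
\end{proposition}

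\begin{proof}
We use the Goldman element $g=\sum_ib_i\otimes b^i\in\HH_K\otimes_K\HH_K$, where $\{b_i\}$ and $\{b^i\}$ are dual bases for the reduced trace form. Over a splitting field, it is the sum over all $E$ of $\sum_{i,j}e_{ij}\otimes e_{ji}$, where the $e_{ij}$ are matrix units for $E$. It is fixed by $\flat\otimes\flat$ and by the bar involution, and $g^2=\sum_Ee_E\otimes e_E$. Let $g$ act on $\HH_K\otimes\HH_K$ by left multiplication, and let $G$ be its matrix in the basis $\{B_x\otimes B_y\}$. The matrices obtained from $G$ by fixing both indices in the second tensor factor span the algebra in question. So it is enough to show that $G$ has entries in $K_L$.

We first exclude poles. Let $\pp$ be a prime with $\pp\cap R_L=0$, so that $\Q\subset R_\pp$. Distinct linked elements of $\Xi$ have distinct values of $L$. By (\ref{equation:split}),
$$M_\pp=\bigoplus_\kappa N_\kappa,\qquad\text{where } N_\kappa=(e_\kappa I_{\succeq\kappa})_\pp .$$
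The operator $g$ annihilates $N_\kappa\otimes N_{\kappa'}$ for $\kappa\neq\kappa'$. Let $N^0_\kappa$ be the corresponding lattice for $\preceq_0$. By Proposition \ref{proposition:base}, $g$ acts on $N^0_\kappa\otimes N^0_\kappa$ as the Goldman element of a semisimple algebra of rational matrices. In particular, it preserves this lattice. Being self-adjoint, it also preserves the dual lattice. By Lemma \ref{lemma:dual}, it preserves $N_\kappa\otimes N_\kappa$. Thus $G$ has no pole at $\pp$.

It follows that the entries of $G$ lie in $K_L\otimes_{R_L}R$, which is a ring of Laurent polynomials over $K_L$. In the standard basis, the matrix of $g$ is symmetric and the trace of its square is an integer, so it has degree zero by (\ref{equation:squares}). The same is true of $G$, since $\{B_w\}$ is a basis of $\OO^W$. Finally, the entries of $G$ are bar-invariant. A bar-invariant element of $K_L\otimes_{R_L}R$ of degree at most zero lies in $K_L$.
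\end{proof}

\section{The Generic Asymptotic Ring}\label{section:ring}

We keep the notation of Section \ref{section:walls}.

\subsection{An Isomorphism Theorem}
Let $P'\in GL_W(\OO)$ be the matrix with columns $B_w$, let $P_0\in GL_W(R_L)$ be its limit, and put $P=P'P_0^{-1}$. Then $P\equiv1$, and the columns of $P$ form an $R$-basis of $M$. Define
$$\phi(h)=P^{-1}\lambda(h)P .$$
By Proposition \ref{proposition:constant}, $\phi(\HH_K)=\mathfrak{A}\otimes_{K_L}K$ for a subalgebra $\mathfrak{A}\subset\Mat_W(K_L)$. Since $P\equiv 1$, the algebra $\mathfrak A$ is the set of limits of those matrices $\lambda(h)$, with $h\in\HH_K$, which have degree at most zero. It is therefore independent of the order we chose.

\begin{definition}
The {\it generic asymptotic ring} of $L$ is $\JJ_L=\mathfrak{A}\cap\Mat_W(R_L)$.
\end{definition}

\begin{theorem}\label{theorem:isomorphism}
The map $\phi$ is a homomorphism $\HH\to\JJ_L\otimes_{R_L}R$, and it becomes an isomorphism after inverting $\Pi_L$.
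\end{theorem}

\begin{proof}
The module $\JJ_L$ is the kernel of a linear map from $\Mat_W(R_L)$ to a free $R_L$-module. Hence for any flat $R_L$-subalgebra $R'\subset K$,
$$\phi(\HH_K)\cap\Mat_W(R')=\JJ_L\otimes_{R_L}R' .$$
Since $\HH$ preserves $M$, the case $R'=R$ gives the first claim. Now take $R'=R[\Pi_L^{-1}]$. By (\ref{equation:M}), the left side consists of the $\phi(h)$ for which $h\HH_{R'}\subset\HH_{R'}$. These $h$ are exactly the elements of $\HH_{R'}$.
\end{proof}

\subsection{The Basis}
Choose a complement to $\ker L$ in $\Lambda$. For $a\in L(\Lambda)$, write $\nu^a$ for the monomial of degree $a$ whose exponent lies in this complement. Elements of $K$ expand as series in descending powers of $\nu$ with coefficients in $K_L$. For elements of $\widetilde R$, the coefficients lie in $R_L$.

Each $a_E$ lies in $L(\Lambda)$ by Lemma \ref{lemma:degree}. Let $f_a$ be the sum of the $e_E$ with $a_E=a$. It lies in $\HH_K$, because conjugate Schur elements have the same degree.

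\begin{theorem}\label{theorem:basis}
Each $f_a$ lies in $\HH[\Pi_L^{-1}]$. For each $w\in W$, there is a unique $a=\alpha(w)$ such that $f_aT_w\equiv T_w$. If $t_w$ denotes the limit of
$$\lambda\big(\nu^{-\alpha(w)}f_{\alpha(w)}T_w\big),$$
then $\{t_w\}$ is an $R_L$-basis of $\JJ_L$, and the inclusion $\JJ_L\subset\Mat_W(R_L)$ is the left regular representation in this basis. In particular, $\JJ_L$ is a direct summand of $\Mat_W(R_L)$.
\end{theorem}

\begin{proof}
Put $\varepsilon_a=\phi(f_a)$. This central idempotent lies in $\mathfrak A$, since $K$ is purely transcendental over $K_L$. Define $m(x)=\phi(Px)$ for $x\in K^W$, where $Px$ is viewed as an element of $\HH_K$. This map has three properties:
\begin{enumerate}
\item $m(Yx)=Ym(x)$ for all $Y\in\phi(\HH_K)$.
\item $m$ restricts to a bijection $\widetilde R^{\,W}\to\JJ_L\otimes\widetilde R$, by Theorem \ref{theorem:isomorphism}.
\item $\deg m(x)=\deg x+a$ whenever $x=\varepsilon_ax$, by Lemma \ref{lemma:degree}.
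\end{enumerate}

We show by descending induction on $a$ that $\varepsilon_a\in\JJ_L$. Let $y=m^{-1}(1)\in\widetilde R^{\,W}$, and let $n\in R_L^W$ be the coefficient of $\nu^{-a}$ in $y$. We have $m(\varepsilon_ay)=\varepsilon_a$, so $\varepsilon_ay$ has degree $-a$ by (3). Its leading coefficient is $\varepsilon_an$. Using (3) again,
$$\nu^{-a}m(\varepsilon_an)\equiv\varepsilon_a .$$
By induction, $x=n-\sum_{a'>a}\varepsilon_{a'}n$ lies in $R_L^W$. The components $\varepsilon_{a'}n$ with $a'<a$ contribute only terms of negative degree to $\nu^{-a}m(x)$. Hence $\nu^{-a}m(x)\equiv\varepsilon_a$. The left side has entries in $\widetilde R$ by (2), so $\varepsilon_a$ has entries in $R_L$.

It follows from Theorem \ref{theorem:isomorphism} that $f_a\in\HH[\Pi_L^{-1}]$. Since $\varepsilon_a\equiv\lambda(f_a)$, the matrix $\varepsilon_a$ is symmetric, and it is diagonal by Lemma \ref{lemma:idempotent}. This gives the function $\alpha$.

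Now put $m'(x)=\sum_a\nu^{-a}m(\varepsilon_ax)$. By (1)--(3), $m'$ is a degree-preserving isomorphism of left $\JJ_L$-modules from $\widetilde R^{\,W}$ to $\JJ_L\otimes\widetilde R$. On limits, it induces an isomorphism of left $\JJ_L$-modules $R_L^W\to\JJ_L$. The $w$th column of $P$ lies in $f_{\alpha(w)}\HH_K$ and is congruent to $f_{\alpha(w)}T_w$. So this isomorphism takes the $w$th coordinate vector to $t_w$. Finally, evaluation at the vector corresponding to $1\in\JJ_L$ splits the inclusion $\JJ_L\subset\Mat_W(R_L)$.
\end{proof}

We have $f_aT_x\equiv0$ for $a\neq\alpha(x)$. Reading off matrix entries, we therefore obtain $t_xt_y=\sum_z\gamma_{xyz}t_{z^{-1}}$, where $\gamma_{xyz}\in R_L$ is determined by
\begin{equation}\label{equation:gamma}
\gamma_{xyz}\equiv\sum_a\nu^{-a}\tau(f_aT_xT_yT_z)=\sum_E\nu^{-a_E}\frac{\chi_E(T_xT_yT_z)}{\cc_E}.
\end{equation}

\begin{example}
Let $W$ be of type $B_2$ with generators $s_0$ and $s_1$, and let $L$ be the length function. Write $v_{s_1}=\nu$ and $v_{s_0}=u\nu$. Three simple modules have $a_E=1$, of dimensions $1$, $1$, and $2$. Evaluating on them shows that $p=u^{-1}t_{s_0}$ is an idempotent, and that $x=t_{s_0s_1s_0}$ lies in $p\JJ_Lp$ and satisfies
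$$(x-p)(x+u^2p)=0 .$$
At $u=1$, this corner of $\JJ_L$ is the group ring of $\Z/2\Z$, as in the equal parameter theory. Its deformation is a Hecke algebra of type $A_1$, which fails to be semisimple when $u^2=-1$.
\end{example}

\section{The toric family and the module structure of cells}

\subsection{The Family}
For a cone $\sigma$ of $\Sigma$, let $X_\sigma$ be the spectrum of the ring spanned by the $v^\mu$ with $\mu\leq0$ on $\sigma$. These charts cover $X$. Write $O_\sigma=\Spec\Z[\sigma^\perp\cap\Lambda]$ for the closed orbit in $X_\sigma$.

\begin{theorem}\label{theorem:family}
The morphism $\Psi$ extends to $X$, and its values are unital subalgebras. If $\sigma\neq0$, and $L$ lies in the relative interior of $\sigma$ with $\ker L=\sigma^\perp\cap\Lambda$, then the restriction of the family to $O_\sigma$ is $\JJ_L$. The morphism $X_\Q\to\Gr_\Q$ is finite.
\end{theorem}

\begin{proof}
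Fix such a pair $\sigma$ and $L$, and put $h_w=\nu^{-\alpha(w)}f_{\alpha(w)}T_w$. By Theorem \ref{theorem:basis}, the entries of $\lambda(h_w)$ lie in $R[\Pi_L^{-1}]$.

The direction of an essential prime does not change sign on $\sigma$. Hence $\Pi_L$ is regular on $X_\sigma$ and equal to $\pm1$ on $O_\sigma$. For the same reason, the function $L'\mapsto\deg_{L'}\cc_E$ is given on $\sigma$ by an element of $\Lambda$. Such a function is determined by its value at $L$, so it equals $L'\mapsto\deg_{L'}\nu^{2a_E}$. Lemma \ref{lemma:degree} now gives $\deg_{L'}\lambda(h_w)\leq0$ for all $L'\in\sigma$. Consequently, after multiplication by a power of $\Pi_L$, the entries of $\lambda(h_w)$ are regular on $X_\sigma$.

The matrices $\lambda(h_w)$ are thus regular near $O_\sigma$, and they restrict to the $t_w$ on $O_\sigma$. By Theorem \ref{theorem:basis}, the $t_w$ are linearly independent at every point of $O_\sigma$. So the $\lambda(h_w)$ span a subbundle of rank $|W|$ on a neighborhood of $O_\sigma$, with generic fiber $\lambda(\HH_K)$. This extends $\Psi$ across $O_\sigma$. The local extensions agree because $X$ is integral and $\Gr$ is separated. Their values are unital subalgebras because this is a closed condition.

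It remains to see that $\Psi$ has finite fibers on each orbit of $X_\Q$. At a point of $\T$, the subalgebra contains a unique matrix taking $T_1$ to $T_s$, and this matrix determines $v_s-v_s^{-1}$. So the fibers on $\T$ are finite. If $\sigma$ is a ray, there is an essential prime $\pp$ generated by an element of $R_L$. Over the residue field of $\pp$, the element $\sum_wT_wT_{w^{-1}}$ is not invertible, so $\HH$ is not semisimple there. By Theorem \ref{theorem:isomorphism}, neither is the fiber of $\JJ_L$ at the corresponding point of $O_\sigma$. The generic fiber $\mathfrak A$ is semisimple. Hence $\Psi$ is not constant on the curve $O_\sigma$ over $\Q$. A proper morphism with finite fibers is finite.
\end{proof}

In particular, $X_\Q$ is the normalization in $K$ of the closure of the family of Hecke algebras. The fan $\Sigma$ is thus determined by the family itself.

\subsection{Integral Weight Functions}
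Now let $L:\Lambda\to\Z$ be non-zero, and write $R_L=\Z[u^{\pm1}]$. The specialization $v^\mu\mapsto v^{L(\mu)}$ sends $u$ to $1$ and $\nu^a$ to $v^a$. It extends to $\widetilde R$, and it commutes with taking limits on $\OO$. It takes $\HH$ to the Hecke algebra $\HH_L$ of \cite{lusztig}. Let $J_L$ be the specialization of $\JJ_L$ at $u=1$. By Theorem \ref{theorem:basis}, it is the limit of $\lambda(\HH_L)$ as $v\to\infty$.

The factors of $\cc_E$ which are polynomials in $u$ do not vanish at $u=1$, since $\cc_E$ is non-zero at the identity of $\T$. So the specialization preserves each $a_E$. The structure constants of $J_L$ are therefore given by (\ref{equation:gamma}), computed in $\HH_L$. Up to the symmetry $v\mapsto v^{-1}$, $T_s\mapsto-T_s$, this is the definition of the asymptotic ring in \cite{geck:leading}. Together with Theorems \ref{theorem:isomorphism}, \ref{theorem:basis}, and \ref{theorem:family}, this completes the proof of the Main Theorem.

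For the rest of this subsection, assume that $L$ is positive on $S$. Write $C^L_w$ for the Kazhdan-Lusztig basis of $\HH_L$, and $[\CC]$ for the module carried by a left cell $\CC$.

\begin{proposition}\label{proposition:cells}
For each left cell $\CC$, the span $J^\CC$ of $\{t_x\mid x\in\CC\}$ is a direct summand of the left regular $J_L$-module. Its pullback along $\phi$ is $[\CC]$. If {\bf P1-P15} hold for $L$, then $\alpha=\aaa$ and $J_L$ is Lusztig's ring.
\end{proposition}

\begin{proof}
We work in $\HH_L$, with the specializations of the objects of Section \ref{section:walls}. The elements $C_y$ are bar-invariant and have degree at most zero, so they are integral combinations of the $C^L_w$. Thus $I_{\geq\theta}$ is spanned by such combinations. Their limits span the image of the limit of $\lambda(\sum_{\theta'\geq\theta}e_{[\theta']})$, which is a diagonal matrix by Lemma \ref{lemma:idempotent}. Hence $I_{\geq\theta}$ is spanned by a subset of $\{C^L_w\}$.

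If $\theta$ is largest with $C^L_w\in I_{\geq\theta}$, then $e_{[\theta]}C^L_w$ is an integral combination of the $B_y$ and is congruent to $T_w$. It is therefore the $w$th column of $P$. In other words, $\phi$ is the action of $\HH_L$ on $\bigoplus_\theta I_{\geq\theta}/I_{>\theta}$, written in the basis $\{C^L_w\}$.

Fix $x\in\CC$, and let $Y$ be the set of $y\leq_{\mathcal L}x$ which lie in the same layer of this filtration as $x$. The coordinate subspaces indexed by $Y$ and by $Y\setminus\CC$ are stable under $\phi(\HH_L)$. By Theorem \ref{theorem:isomorphism}, they are stable under $J_L$. Since $J_L$ is closed under transposition, the complementary coordinate subspaces are stable as well. The first two claims follow.

If {\bf P1-P15} hold, then the $C^L_w$ with $\aaa(w)\geq a$ span the ideal of the idempotent $\sum_{a'\geq a}f_{a'}$ over $\Q(v)$. Taking limits gives $\alpha=\aaa$. Let $h_{xyz}$ be the structure constants of the basis $\{C^L_w\}$. For $\aaa(x)=\aaa(y)=a$, the limit of the identity
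$$v^{-a}f_aC^L_xC^L_y=\sum_{\aaa(z)=a}v^{-a}h_{xyz}\,f_aC^L_z$$
shows that $t_xt_y$ is Lusztig's product. If $\aaa(x)\neq\aaa(y)$, both products are zero.
\end{proof}

\begin{theorem}\label{theorem:projective}
Let $W$ be of type $B_n$, $F_4$, or $G_2$, and let $\CC$ be a left cell for $L$. Let $\pp=(\Phi_d(u))$, where $d>1$ is a power of a prime number $p$. There are a discrete valuation ring $D$ dominating $R_\pp$ and a projective $\HH_D$-module in whose generic fiber each $E$ has the same multiplicity as in $[\CC]$.
\end{theorem}

\begin{proof}
Let $A=\Z_p[[u-1]]$. The projection onto $J^\CC$ is an idempotent endomorphism of the regular $J_L$-module. Since $A$ is complete, it lifts to an idempotent endomorphism $\pi$ of the regular module of $\JJ_L\otimes_{R_L}A$.

The polynomial $\Phi_d(u)$ is Eisenstein in $u-1$, so it generates a prime ideal of $A\otimes_{R_L}R$. Let $D$ be the localization at this ideal. It dominates $R_\pp$, and $\Pi_L$ is a unit in $D$. By Theorem \ref{theorem:isomorphism}, $\HH_D\cong\JJ_L\otimes D$. So the image of $\pi$ on $D^W$ is a projective $\HH_D$-module.

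For these groups $\HH_K$ is split. Each central idempotent $\phi(e_E)$ therefore has entries in $\Q(u)$. It has no pole at $u=1$, because $u-1$ does not divide $\cc_E$. The trace of the idempotent $\phi(e_E)\pi$ is an integer, namely $\dim E$ times the multiplicity of $E$ in the generic fiber. It equals its own value at $u=1$. By Proposition \ref{proposition:cells}, this value is $\dim E$ times the multiplicity of $E$ in $[\CC]$.
\end{proof}

\subsection{Type $B_n$}
Write $Q=v^{2\epsilon_1}$ for the parameter of the generator of weight $b$, and $q=v^{2\epsilon_2}$ for the parameter of the remaining generators. The essential primes are the factors of
$$[i]_q=1+q+\cdots+q^{i-1}\quad(2\leq i\leq n)\qquad\text{and}\qquad Q+q^j\quad(|j|<n).$$
For $0<r<n$, let $\JJ_r$ be the generic asymptotic ring of the weight function with $(b,a)=(r,1)$, and put $u=v^{\epsilon_1-r\epsilon_2}$. Theorem \ref{theorem:isomorphism} takes the following form.

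\begin{corollary}
Let $k$ be a commutative $R$-algebra in which $[i]_q$ is invertible for $2\leq i\leq n$, and $Q+q^j$ is invertible for $|j|<n$ with $j\neq r$. Then
$$\HH_k\cong\JJ_r\otimes_{\Z[u^{\pm1}]}k .$$
\end{corollary}

The algebra $\JJ_r$ is the restriction of the family to the boundary curve of the ray $b=ra$. At the two ends of this curve, the fibers are the asymptotic rings for the adjacent non-integral values of $b/a$. At $u=1$, the fiber is the asymptotic ring for $b/a=r$. At $u^2=-1$, it is a form of the non-semisimple Hecke algebra with $Q=-q^r$. The last two points meet in characteristic two, and the case $d=4$ of Theorem \ref{theorem:projective} accounts for the appearance of projective characters in \cite{leclerc:miyachi}.

One would like to have such a family for infinite Coxeter groups, where it would supply a Lusztig homomorphism for parameters which are not powers of a single variable. Our proof does not reach this case, since the filtration and the discriminants of Section \ref{section:order} both depend on the longest element. We do not know a replacement for them, even when {\bf P1-P15} are assumed.

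\end{document}
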